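\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Pr{{\mathbb P}}
\def\Ex{{\mathbb E}}
\def\Dc{{\mathcal D}}
\def\Ec{{\mathcal E}}
\def\Fc{{\mathcal F}}
\def\Gc{{\mathcal G}}
\def\Kc{{\mathcal K}}
\def\Nc{{\mathcal N}}
\def\Xc{{\mathcal X}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Competition with unequal rates and in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a growth model on $\Z^d$ in which an uncoloured site takes colour $i$ at rate $\lambda_i$ if it has one neighbour of that colour, and instantly if it has two. It was known that only one colour survives when $d=2$ and the rates are equal. We prove that the same holds almost surely for two colours in every dimension $d\ge2$, and for any number of colours in the plane, in both cases with arbitrary rates. This confirms a prediction of Ahlberg, Griffiths, Janson and Morris about biased growth, and the two-colour, two-neighbour case of their conjecture in higher dimensions. We also prove that annihilating urns with arbitrary rates have a single survivor, for two colours on any finite connected graph and for any number of colours on a path or a cycle. For three or more colours in dimension $d\ge3$ we obtain a partial result: coexistence requires an odd cycle of colours that meet infinitely often.
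\end{abstract}

\section{Introduction}

The basic question about two entities that compete for the sites of a lattice is whether both can grow without bound. For the two-type Richardson model with equal rates, H\"aggstr\"om and Pemantle~\cite{HP98} showed that this happens with positive probability in the plane, and Garet and Marchand~\cite{GM} and Hoffman~\cite{Hof} extended this to all dimensions. For unequal rates, coexistence was excluded in~\cite{HP00} for all but countably many ratios of the rates, and a recent preprint of Amir, Elboim and Kozma~\cite{AEK} removes the exceptional set in the plane.

Ahlberg, Griffiths, Janson and Morris~\cite{AGJM} found that the picture changes when sites of the same colour cooperate, as in the process of Kesten and Schonmann~\cite{KS}. They proved that two colours of equal strength cannot coexist on $\Z^2$ if a site with two neighbours of one colour receives that colour instantly. They predicted that this remains true with more colours, with unequal rates, and in higher dimensions. Ahlberg and Fransson~\cite{AF} proved the first of these predictions. Both papers encode the boundary of the coloured set by a system of urns, and both rely on the fact that this system has linear drift. With unequal rates the drift is not linear, and in higher dimensions the encoding is not available.

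In this paper we prove the second prediction for any number of colours, and the third for two colours.

\subsection{The growth model}

Fix $d,s\ge2$ and rates $\lambda_1,\dots,\lambda_s>0$. In the \emph{$s$-type growth model on $\Z^d$}, an uncoloured site receives colour $i$ at rate $\lambda_i$ if it has exactly one neighbour of that colour, and instantly if it has at least two. Colours never change. An event of the first kind is called a \emph{nucleation}. Initial configurations are assumed to be finite, non-empty and \emph{stable}, meaning that no uncoloured site has two neighbours of the same colour.

Each nucleation sets off a finite cascade of its own colour, after which the configuration is stable again. The nucleations thus form an infinite sequence, whose times increase to a limit $T\le\infty$. A colour \emph{survives} if infinitely many sites receive it in the course of this sequence. Our main result is as follows.

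\begin{thm}\label{thm:growth}
Suppose that $s=2$ or $d=2$. For all rates and every initial configuration, almost surely exactly one colour survives in the $s$-type growth model on $\Z^d$.
\end{thm}

For $d=2$ and equal rates this is~\cite[Theorem~1.1]{AGJM} when $s=2$, and~\cite[Theorem~4]{AF} in general. The case of unequal rates was raised in~\cite[Section~1.1]{AGJM}. For $d\ge3$ and equal rates, the theorem is the two-colour, two-neighbour case of~\cite[Conjecture~1.7]{AGJM}. In that case we also show that $T<\infty$ almost surely. A remark in Section~\ref{sec:high} explains why continuing the process beyond $T$ would not help the losing colour.

\subsection{The urn scheme}

Place an urn at each vertex of a finite connected graph $G$, each urn holding balls of at most one colour. In the \emph{$s$-type urn process on $G$}, every ball of colour $i$ nucleates at rate $\lambda_i$. It then stays where it is and sends a copy of itself to each neighbouring urn. A copy that arrives in an urn of another colour annihilates with one of the balls there. A colour survives if it is present at all times.

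\begin{thm}\label{thm:urns}
Suppose that $s=2$, or that $G$ is a path or a cycle. For all rates and every finite non-empty initial configuration, almost surely exactly one colour survives in the $s$-type urn process on $G$.
\end{thm}

The case of equal rates is due to~\cite{AGJM} for two colours and for paths, and to~\cite{AF} for cycles. Some condition on $G$ is needed when $s\ge3$, by~\cite[Proposition~1.4]{AGJM}.

\subsection{Many colours in higher dimensions}

We have not been able to prove Theorem~\ref{thm:growth} when $s$ and $d$ are both at least three, but we can restrict the way in which it could fail. The \emph{contact graph} has the colours as its vertices, with distinct colours $i$ and $j$ adjacent if infinitely many edges of $\Z^d$ end up joining a site of colour $i$ to a site of colour $j$.

\begin{thm}\label{thm:odd}
Let $d\ge3$ and $s\ge2$. For all rates and every initial configuration, almost surely either exactly one colour survives or the contact graph contains an odd cycle. In particular, the number of surviving colours is almost surely not two.
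\end{thm}

\subsection{About the proofs}

For $d\ge3$ we delay the clocks of one colour by a time $\delta$. The resulting processes are monotone in $\delta$, and a colour that has a half-space to itself can explode in an arbitrarily short time. Together these facts show that almost surely at most two values of $\delta$ in a given finite set fail to produce a winner. Since a delay changes probabilities by only a bounded factor, the undelayed process has a winner. This combines the idea behind Rubin's construction for strongly reinforced urns (see~\cite{Dav}) with the use of a monotone family of processes in~\cite{HP00}. The argument is given in Section~\ref{sec:high}.

For the urns we use the signed encoding of~\cite{AGJM}, together with the sign-reversing edge introduced in~\cite{AF}. In place of their eigenvector martingales we use a Rayleigh quotient that increases along the drift, and an invariant cone (Section~\ref{sec:drift}). On a cycle with a sign-reversing edge, the invariance of this cone is a form of the variation-diminishing property of totally positive systems; see Schwarz~\cite{Sch} and Mallet-Paret and Smith~\cite{MPS}. We prove the version that we need. In Section~\ref{sec:urns} we compare two copies of the process, one of which has been pushed into the cone by an amount of the order of the noise. This is in the spirit of Pemantle's theorem on non-convergence to unstable points~\cite{Pem}, although our drift is not smooth. We deduce Theorem~\ref{thm:growth} in Section~\ref{sec:deduce}, and close with the problems that remain.

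\section{Growth in three or more dimensions}\label{sec:high}

Throughout this section $d\ge3$. To treat Theorem~\ref{thm:odd} at the same time as the case of two colours, we work with a variant of the model. Split the colours into two teams $I$ and $J$. Write $X_i(t)$ for the set of sites that have colour $i$ at time $t$, and $O$ for the set of sites coloured initially. A site is \emph{available} to colour $i$ if it is not in $O$, not in $X_i$, and has no colour of the opposing team. A site may thus receive several colours from one team.

Attach a Poisson clock of rate $\lambda_i$ to each pair $(i,x)$, independently. When this clock rings, if $x$ is available to $i$ and has a neighbour in $X_i$, we add $x$ to $X_i$. We then keep adding available sites with two neighbours in $X_i$ until none is left. We call this the \emph{team process}. If each team has one colour, it is the two-type growth model. Define $T$ and survival as before, and say that a team \emph{wins} if $T<\infty$ and no colour of the other team survives.

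\begin{prop}\label{prop:teams}
Almost surely, one of the teams wins.
\end{prop}

For $u,v\ge0$, the process \emph{with delays $(u,v)$} is obtained by postponing every ring of a clock of $I$ by $u$, and every ring of a clock of $J$ by $v$. The winner, if there is one, depends only on $v-u$ and the clocks. In the next two lemmas we fix $u,v\ge0$ and $\eps>0$, and let $X$ and $X'$ be the processes with delays $(u,v)$ and $(u,v+\eps)$, built from the same clocks. We set $X(t)=X(0)$ for $t<0$.

\begin{lma}\label{lma:compare}
Almost surely, for all $t<\min\{T,T'\}$, $i\in I$ and $j\in J$,
\begin{equation}\label{eq:compare}
X_i(t)\subseteq X'_i(t)\qquad\text{and}\qquad X'_j(t)\subseteq X_j(t-\eps).
\end{equation}
\end{lma}

\begin{proof}
Almost surely no two clocks ring together in either process, and no clock of $I$ rings at a time when a clock of $J$ rings in the other process. Only finitely many changes occur up to any time less than $\min\{T,T'\}$, so if~\eqref{eq:compare} fails then it does so at a first time $t$.

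Suppose that the first inclusion fails, so that a clock of colour $i$ rings at time $t$. Among the sites added to $X_i$ at that time, let $x$ be the first that is not in $X'_i(t)$. For $j\in J$ we have $X'_j(t)=X'_j(t-)\subseteq X_j(t)$, so $x$ is available to $i$ in $X'(t)$, and hence also in $X'(t-)$. If $x$ is the site whose clock rang, then it has a neighbour in $X_i(t-)\subseteq X_i'(t-)$. Otherwise it has two neighbours in $X'_i(t)$. In either case it would have been added to $X'_i$, a contradiction.

Suppose that the second inclusion fails. Then a clock of colour $j$ rings at time $t$ in $X'$, and the same clock rings at time $t-\eps$ in $X$. Let $x$ be the first site added to $X'_j$ that is not in $X_j(t-\eps)$. For $i\in I$ we have $X_i(t-\eps)\subseteq X'_i(t)$, so $x$ is available to $j$ in $X(t-\eps)$. We reach a contradiction in the same way.
\end{proof}

A nucleation \emph{sets a record} if it increases the largest first coordinate of a coloured site.

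\begin{lma}\label{lma:lead}
Almost surely, team $I$ wins in $X'$ whenever one of the following holds for $X$:
\begin{itemize}
\item[$(a)$] $T<\infty$ and some colour of $I$ survives;
\item[$(b)$] $T=\infty$ and the colours of $I$ set infinitely many records.
\end{itemize}
\end{lma}

\begin{proof}
It is enough to show that $T'<\infty$ and $T'\le T$. Indeed, by~\eqref{eq:compare}, each colour $j\in J$ is then confined in $X'$ to the finite set $X_j(T'-\eps)$. In case $(a)$ both inequalities follow from~\eqref{eq:compare}, since otherwise $X'_i(T)$ would be infinite for some $i\in I$.

For case $(b)$, put $\sigma_0=0$, and let $\sigma_m$ be the first time after $\sigma_{m-1}+\eps$ at which a colour of $I$ sets a record in $X$ (or $\infty$ if there is none). These are stopping times for the filtration $(\Fc_t)$ of the delayed clocks of $X$. Suppose that the record at time $\sigma_m$ is set by colour $i$ at the site $y$. Let $B_0=\{y\}$, and obtain the box $B_{\ell+1}$ from $B_\ell$ by adding one layer, using the positive coordinate directions in cyclic order. Starting at time $\sigma_m$, wait for a clock of colour $i$ to ring in $B_1\setminus B_0$, then for one to ring in $B_2\setminus B_1$, and so on. Let $G_m$ be the event that the total waiting time is less than $\eps$.

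Given $\Fc_{\sigma_m}$, the waiting times are independent exponential variables, and the $\ell$th has mean $O(\ell^{-(d-1)})$. The means are summable because $d\ge3$. Hence $\Pr(G_m\mid\Fc_{\sigma_m})\ge p$ on $\{\sigma_m<\infty\}$, for some constant $p>0$. As $G_m\in\Fc_{\sigma_{m+1}}$, in case $(b)$ some $G_m$ almost surely occurs.

Fix such an $m$, and suppose that $T'=\infty$. The boxes $B_\ell$ lie in the half-space $\{x:x_1\ge y_1\}$, which is disjoint from $O$ and from $X_j(\sigma_m)$ for all $j\in J$. By~\eqref{eq:compare}, in $X'$ this half-space is free of the colours of $J$ up to time $\sigma_m+\eps$, and $y\in X'_i(\sigma_m)$. The clocks of $I$ are the same in both processes. If $B_\ell\subseteq X'_i$, then after a ring in $B_{\ell+1}\setminus B_\ell$ the site that rang lies in $X'_i$, and the two-neighbour rule gives $B_{\ell+1}\subseteq X_i'$. So $X'_i(\sigma_m+\eps)$ is infinite, a contradiction.
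\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:teams}]
Let $\Nc_\delta$ be the event that neither team wins with delays $(0,\delta)$. If $T<\infty$ then some colour survives. If $T=\infty$ then almost surely infinitely many records are set, since once both delays have elapsed records occur at rate at least $\min_i\lambda_i$. Hence $(a)$ or $(b)$ holds, either for $I$ or with $J$ in place of $I$. By Lemma~\ref{lma:lead} and symmetry, for any fixed $\delta_1<\delta_2<\delta_3$, almost surely either $I$ wins with delays $(0,\delta_3)$ or $J$ wins with delays $(0,\delta_1)$. In particular, almost surely at most two of the events $\Nc_{1/m},\Nc_{2/m},\dots,\Nc_1$ occur, for each $m\ge1$.

On the other hand, there is a $p>0$ such that with probability at least $p$ no clock at a neighbour of $O$ rings before time $1$. For $\delta\le1$, the process with delays $(0,\delta)$ is therefore still in its initial state at time $\delta$ with probability at least $p$. Given this, it continues as a copy of the undelayed process. Thus $\Pr(\Nc_\delta)\ge p\,\Pr(\Nc_0)$, and so $mp\,\Pr(\Nc_0)\le2$ for every $m$. It follows that $\Pr(\Nc_0)=0$.
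\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
At least one colour survives. Suppose that with positive probability at least two survive and the contact graph is bipartite. Both ends of an edge of this graph survive. So, whether or not it has an edge, we can split the colours into two independent sets $I$ and $J$ that each contain a survivor. There are then a fixed partition $(I,J)$ and a fixed $m$ such that, with positive probability, both teams have a survivor and no new lattice edge between two different colours of one team appears after the $m$th nucleation.

Start a team process from the configuration after the $m$th nucleation, using the same clocks. It can first deviate from the growth model only by adding a colour $i$ to a site outside $O$ that already has another colour of the same team. In the growth model this site then has a neighbour of colour $i$, which gives a new edge of the excluded kind. Hence with positive probability the two processes agree and both teams have a survivor. This contradicts Proposition~\ref{prop:teams} and the strong Markov property.
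\end{proof}

\begin{remark}
Let $s=2$, suppose that red wins, and let the cube $[-L,L]^d$ contain $O$ and all blue sites. Before time $T$, the red components in each half-space $\{\pm x_j>L\}$ are boxes that reach its first layer. Moving a red site towards the cube therefore keeps it red until it enters $[-L-1,L+1]^d$. By the pigeonhole principle, the red set at time $T$ contains a half-line. An infinite face has infinite total rate, so if the process were continued this half-line would at once thicken to a half-space, and then to the complement of the cube. Blue would be enclosed before it could move.
\end{remark}

\section{The drift of the urn scheme}\label{sec:drift}

Let $G$ have $N\ge2$ vertices, and suppose that at least two colours are present. Put $\Lambda=\{\lambda_1,\dots,\lambda_s\}$, $a=\min\Lambda$ and $b=\max\Lambda$, and let $\Dc$ be the set of diagonal matrices with diagonal entries in $[a,b]$. We write $|\cdot|$ for the $\ell^1$-norm, $\|\cdot\|$ for the corresponding operator norm, and $c,C$ for positive constants that depend only on $G$ and the rates.

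If $s=2$, we call the two colour classes \emph{tribes}, and give red the sign $+$ and blue the sign $-$. If $s\ge3$ and $G$ is a path or a cycle, a tribe is a maximal run of urns of one colour, empty urns being ignored. The number $k\ge2$ of tribes cannot increase, and it decreases when a tribe loses its last ball. Let $\zeta$ be the first time that this happens. If $G$ is a path or $k$ is even, we give the tribes alternating signs. In all the cases so far, $A$ denotes the adjacency matrix of $G$ and
\[
\Kc=\{z\in\R^N:z\ge0\text{ or }z\le0\}.
\]

In the remaining \emph{twisted} case, $G$ is a cycle and $k\ge3$ is odd. We extend the configuration periodically to $\Z$ and give the tribes alternating signs there. Vectors are now sequences with $z_{v+N}=-z_v$, and norms and inner products are taken over one period. We put $(Az)_v=z_{v-1}+z_{v+1}$ and
\[
\Kc=\{z:\text{some $N$ consecutive entries of $z$ are non-negative}\}.
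\]
In every case $A$ is symmetric, and $\Kc$ is closed and invariant under multiplication by real scalars. Moreover $Ae_v\in\Kc$ for each coordinate vector $e_v$.

A \emph{state} is a configuration with $k$ tribes, signed as above. Let $Z_v$ be the number of balls at $v$, taken with the sign of their tribe. Let $\Phi_v=\lambda_iZ_v$, where $i$ is their colour, and write $\xi=(Z,\Phi)$. Every state has $Z\notin\Kc$. Up to time $\zeta$ the tribes keep their signs, and
\begin{equation}\label{eq:jump}
Z\text{ jumps by }\sgn(Z_v)Ae_v\text{ at rate }|\Phi_v|.
\end{equation}
The drift of $Z$ is therefore $A\Phi$. Since $Z_v$ moves in unit steps, the ratio $\Phi_v/Z_v$ can change only by way of a visit of $Z_v$ to zero.

We first show that the associated linear equations push $\Kc$ into its interior.

\begin{lma}\label{lma:cone}
There is a $\kappa>0$ with the following property. Let $D:[0,1]\to\Dc$ be measurable, let $w_0\in\Kc$, and suppose that a bounded measurable function $w$ satisfies
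\[
w(t)=w_0+\int_0^tAD(u)w(u)\,du+r(t),\qquad\text{where}\quad|r(1)|+\int_0^1|r(u)|\,du\le\kappa|w_0|.
\]
Then $|w(1)|\ge|w_0|$, and the closed ball of radius $\kappa|w_0|$ about $w(1)$ is contained in $\Kc$.
\end{lma}

\begin{proof}
We may assume that $|w_0|=1$. Let $y$ solve $\dot y=AD(t)y$ with $y(0)=w_0$. Variation of constants gives $|w(1)-y(1)|\le C\kappa$. It therefore suffices to show that $|y(1)|\ge1+c$ and that the ball of radius $c$ about $y(1)$ lies in $\Kc$.

In the untwisted case we may assume that $w_0\ge0$, and then $y(1)\ge e^{aA}w_0$. The matrix $e^{aA}$ has positive entries and column sums at least $1+a$, which gives both statements.

In the twisted case we may assume that $y_1(0),\dots,y_N(0)\ge0$. Let $p$ be a second solution of the same equation, and put $\Delta_{ij}=p_iy_j-p_jy_i$. Then $\Delta_{ii}=\Delta_{i,i+N}=0$ and $\Delta_{j,i+N}=\Delta_{ij}$. The numbers $\Delta_{ij}$ with $i<j<i+N$ are thus indexed by the two-element subsets of the cycle. Writing $d_i$ for the diagonal entries of $D$, extended periodically, we have
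\[
\dot\Delta_{ij}=d_{i-1}\Delta_{i-1,j}+d_{i+1}\Delta_{i+1,j}+d_{j-1}\Delta_{i,j-1}+d_{j+1}\Delta_{i,j+1}.
\]
This is a linear system on a connected graph, with coefficients at least $a$ on the edges. If $p(0)=e_1$, its initial values are $y_2(0),\dots,y_N(0)$ and zeros. If $p(0)=e_0$, they are $y_1(0),\dots,y_{N-1}(0)$ and zeros. We make a choice for which their sum is at least $1/2$. Then all the $\Delta_{ij}$ with $i<j<i+N$ are positive for $t>0$, and at least $c$ for $t\in[1/2,1]$.

Positivity means that the points $(p_j,y_j)\in\R^2$ turn strictly anticlockwise as $j$ increases, making half a turn in $N$ steps. Some $N$ consecutive points therefore lie in the closed upper half-plane, and so $y(t)\in\Kc$. Since $|p(t)|\le C$, for $t\in[1/2,1]$ the same argument applies to every vector within a fixed distance $c'>0$ of $y(t)$.

It remains to bound $|y(1)|$. Given $t$, choose $m$ with $y_m(t),\dots,y_{m+N-1}(t)\ge0$. The sum of these coordinates is at most $|y|$ at all times, with equality at time $t$. Hence, for almost every $t$,
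\[
\frac{d}{dt}|y|=\sum_{v=m}^{m+N-1}\dot y_v=2\sum_{v=m+1}^{m+N-2}d_vy_v\ge2a\,y_{m+1}\ge0.
\]
For $t\ge1/2$ we have $y_{m+1}\ge c'$. Otherwise a perturbation of size at most $c'$ would produce three consecutive signs $+,-,+$, which no element of $\Kc$ has. Thus $|y(1)|\ge1+ac'$.
\end{proof}

Applying the lemma to $w(t)=e^{\mu t}w_0$, we see that
\begin{equation}\label{eq:eigen}
\text{if $D\in\Dc$, then no eigenvector of $AD$ lies on the boundary of $\Kc$.}
\end{equation}

Let $\Xc$ be the set of pairs $\xi=(z,\phi)$ such that $z\ne0$, $z$ is not in the interior of $\Kc$, and $\phi_v\in\Lambda z_v$ for all $v$. For $\xi\in\Xc$ define
\[
\hat\xi=\frac{\xi}{|z|}\qquad\text{and}\qquad Q(\xi)=\frac{\langle\phi,A\phi\rangle}{\langle\phi,z\rangle}.
\]
The function $Q$ is continuous, bounded and scale invariant. Let $\Gamma_\mu$ be the set of $(z,\phi)\in\Xc$ with $|z|=1$ and $A\phi=\mu z$. This set is compact, and by~\eqref{eq:eigen} its elements have $z\notin\Kc$. It is empty unless $\mu$ is an eigenvalue of one of the finitely many matrices $AD$ in which $D$ has diagonal entries in $\Lambda$. (The distance to an empty set is infinite.)

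We say that a trajectory is \emph{$\beta$-regular} on $[j,j+1]$ if $j+1<\zeta$ and
\[
\Big|Z(t)-Z(j)-\int_j^tA\Phi(u)\,du\Big|\le\beta|Z(j)|\qquad\text{for all }t\in[j,j+1].
\]
Since $\Phi(u)=D(u)Z(u)$ with $D(u)\in\Dc$, variation of constants gives constants $\beta_0>0$ and $C_0\ge1$ such that a $\beta_0$-regular trajectory satisfies
\begin{equation}\label{eq:size}
C_0^{-1}|Z(j)|\le|Z(t)|\le C_0|Z(j)|\qquad\text{for all }t\in[j,j+1].
\end{equation}
The next lemma says that a regular trajectory must stay near $\Gamma_\mu$ unless $Q$ increases.

\begin{lma}\label{lma:trap}
For all $\mu\in\R$ and $\eta>0$ there are $\gamma>0$ and $\beta\in(0,\beta_0]$ such that the following holds. If a trajectory is $\beta$-regular on $[j,j+1]$, with $Q(\xi(j))\ge\mu-\gamma$ and $Q(\xi(j+1))\le\mu+\gamma$, then $Q(\xi(j+1))\ge\mu-\gamma$ and $\dist(\hat\xi(t),\Gamma_\mu)<\eta$ for all $t\in[j,j+1]$.
\end{lma}

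\begin{proof}
Call a Lipschitz map $(z,\phi):[0,1]\to\Xc$ a \emph{fluid path} if $|z(0)|=1$ and $\dot z=A\phi$. Along a fluid path, as along a trajectory of the urns, $\phi_v/z_v$ is constant on any interval on which $z_v$ does not vanish. So on every interval the oscillation of $\phi_v$ is at most $2b$ times that of $z_v$. By the Arzel\`a--Ascoli theorem, the fluid paths form a compact set. For the same reason, any sequence of $\beta$-regular trajectories with $\beta\to0$, shifted to $[0,1]$ and divided by $|Z(j)|$, has a subsequence that converges uniformly to a fluid path.

Along a fluid path, for almost every $t$ there is a $D\in\Dc$ with $\phi=Dz$ and $\dot\phi=D\dot z$. (Almost everywhere on $\{z_v=0\}$, both $\dot z_v$ and $\dot\phi_v$ vanish.) Therefore
\[
\frac d{dt}\langle\phi,z\rangle=2\langle\phi,A\phi\rangle\qquad\text{and}\qquad\frac d{dt}\langle\phi,A\phi\rangle=2\langle D\dot z,\dot z\rangle,
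\]
which gives
\[
\dot Q=\frac{2\,\big\langle D(A\phi-Qz),A\phi-Qz\big\rangle}{\langle\phi,z\rangle}\ge0.
\]
Thus $Q$ is non-decreasing, and if it is constant then the normalised path lies in $\Gamma_Q$. By compactness we can choose $\gamma>0$ such that $\Gamma_{\mu-\gamma}$ is empty, and such that every fluid path on which $|Q-\mu|\le\gamma$ stays, after normalisation, at distance less than $\eta$ from $\Gamma_\mu$.

If no $\beta$ worked, we would obtain in the limit a fluid path on which $|Q-\mu|\le\gamma$, and which either ends with $Q=\mu-\gamma$ or reaches distance at least $\eta$ from $\Gamma_\mu$. In the first case $Q$ is constantly $\mu-\gamma$. Both cases contradict the choice of $\gamma$.
\end{proof}

To compare two copies of the process, we need their difference to obey a linear equation. Say that $(z,\phi),(z',\phi')\in\Xc$ are \emph{compatible} if $\phi_v/z_v=\phi'_v/z'_v$ whenever $z_vz'_v>0$. This property passes to limits, and it implies that
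\begin{equation}\label{eq:compat}
\text{for each $\alpha>0$ there is a $D\in\Dc$ with }\phi'-\alpha\phi=D(z'-\alpha z).
\end{equation}
Indeed, at a vertex with $z_vz'_v\le0$, the terms $z'_v$ and $-\alpha z_v$ have weakly the same sign, so we may use a weighted average of the two rates.

\begin{lma}\label{lma:compat}
For each $\mu$ there is an $\eta_0\in(0,1/2]$ such that the following holds for any two states $\xi,\xi'$ with $\dist(\hat\xi,\Gamma_\mu)\le\eta_0$. We have $\dist(Z,\Kc)\ge\eta_0|Z|$, and if $|\xi'-\xi|\le\eta_0|Z|$ then $\xi$ and $\xi'$ are compatible.
\end{lma}

\begin{proof}
The first statement holds because $\Gamma_\mu$ is compact and its elements have $z\notin\Kc$. If $s=2$ then any two states are compatible, so let $G$ be a path or a cycle, and let $(z,\phi)\in\Gamma_\mu$. If $z$ vanished at two adjacent vertices, or at an end of the path, then the recursion $A\phi=\mu z$ would give $z=0$. Hence $z_v=0$ implies that $\phi_{v-1}=-\phi_{v+1}\ne0$.

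Consider a state that has a positive multiple sufficiently close to $(z,\phi)$. If $z_v\ne0$ then $\Phi_v/Z_v=\phi_v/z_v$, because $\Lambda$ is finite. If $z_v=0$ and $Z_v\ne0$, then $Z_v$ has the same sign as $z_u$, and so as $Z_u$, for exactly one neighbour $u$ of $v$. The urns $u$ and $v$ then belong to one tribe, so $\Phi_v/Z_v=\phi_u/z_u$. Thus $\Phi_v/Z_v$ is determined by $v$ and the sign of $Z_v$, and any two such states are compatible. The lemma follows by compactness.
\end{proof}

\begin{lma}\label{lma:unordered}
For all $\mu\in\R$ and $\delta>0$ there is an $\eta>0$ such that the following holds. If $\xi,\xi'$ are compatible states, $\hat\xi$ and $\hat\xi'$ are within $\eta$ of $\Gamma_\mu$, $|Z'-Z|\le|Z|/2$ and $Z'-Z\in\Kc$, then $|Z'-Z|\le\delta|Z|$.
\end{lma}

\begin{proof}
If not, divide by $|Z|$ and pass to a limit. We obtain compatible pairs with $A\phi=\mu z$ and $A\phi'=\mu z'$, such that $z,z'\notin\Kc$ and $0\ne z'-z\in\Kc$. Let $\alpha\in(0,1]$ be minimal with $w=z'-\alpha z\in\Kc$, so that $w$ lies on the boundary of $\Kc$. We have $w\ne0$, since otherwise $z$ would be a multiple of $z'-z$. By~\eqref{eq:compat}, $ADw=\mu w$ for some $D\in\Dc$, contradicting~\eqref{eq:eigen}.
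\end{proof}

\section{A single survivor in the urn scheme}\label{sec:urns}

We now prove Theorem~\ref{thm:urns}. The urns never become empty, since a nucleating ball is not removed. By induction on the number of tribes, it is enough to show that $\zeta<\infty$ almost surely. The plan is to start two copies of the process from a state where coexistence is very likely, and to show that they can neither stay close together nor move apart.

\begin{proof}[Proof of Theorem~\ref{thm:urns}]
For a state $x$ let $q(x)=\Pr_x(\zeta=\infty)$, and suppose that $q$ is not identically zero. L\'evy's 0--1 law then gives $\sup_xq(x)=1$. On the other hand $q(x)<1$ for each $x$, since a suitable finite sequence of nucleations by one tribe destroys another. Define
\[
\mu=\lim_{\eps\downarrow0}\,\sup\{Q(x):q(x)>1-\eps\},
\]
and choose a sequence of states $x$ along which $q(x)\to1$ and $Q(x)\to\mu$. The number $n$ of balls in $x$ tends to infinity along this sequence, and all asymptotic notation below refers to it.

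Take $\kappa$, $C_0$ and $\eta_0$ from Section~\ref{sec:drift}, and put
\[
g=1+\frac{\kappa\eta_0}{C_0}\qquad\text{and}\qquad\delta=\frac{\eta_0}{4(1+b)C_0e^{b\|A\|}}.
\]
Choose $\eta\le\eta_0$ by Lemma~\ref{lma:unordered}, and then $\gamma$ and $\beta\le\delta$ by Lemma~\ref{lma:trap}. Let $\Gc$ be the event that $\zeta=\infty$ and $Q(\xi(t))\le\mu+\gamma$ for all $t$. By the definition of $\mu$, there is an $\eps>0$ such that $q\le1-\eps$ at every state with $Q>\mu+\gamma$. The strong Markov property therefore gives
\begin{equation}\label{eq:G}
\Pr_x(\Gc^c)\le(1+1/\eps)(1-q(x))\to0.
\end{equation}

We shall choose a small constant $\tau\in(0,1)$, then a large constant $h$, and finally take $n$ large. Put $\theta=h/\sqrt n$, and pick a vertex $v$ holding at least $n/N$ balls in $x$. Let $\xi$ be the urn process started from $x$. Let $\xi'$ be an independent process started from $x$, in which the rate of nucleation at $v$ is multiplied by $1+\theta$ until the time
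\[
\tau'=\min\big\{\tau,\ \zeta',\ \inf\{t:|Z'(t)|\ge2n\}\big\}.
\]
Before $\tau'$ the unmodified rate at $v$ is at most $2bn$. By the change of measure formula for counting processes, the law of $\xi'$ has a density with respect to $\Pr_x$ whose second moment is at most $e^{2bn\theta^2}=e^{2bh^2}$. By~\eqref{eq:G} and the Cauchy--Schwarz inequality, the event $\Gc'$ corresponding to $\Gc$ also has probability tending to one.

Stop the processes at $\zeta$ and $\zeta'$ respectively. By~\eqref{eq:jump}, up to these times
\[
Z(t)=Z(0)+\int_0^tA\Phi\,du+M(t),\qquad Z'(t)=Z(0)+\int_0^tA\Phi'\,du+F(t)+M'(t),
\]
where $M$ and $M'$ are martingales and
\[
F(t)=\theta\Big(\int_0^{t\wedge\tau'}\Phi'_v(u)\,du\Big)Ae_v.
\]
The jumps are bounded, and the total rate is at most $2b$ times the number of balls once $\theta\le1$. Doob's inequality thus gives
\[
\Ex\Big[\sup_{t\in[j,j+1]}|M(t)-M(j)|^2\,\Big|\,\Fc_j\Big]\le C|Z(j)|,
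\]
where $(\Fc_t)$ is the natural filtration, and likewise for $M'$. Since $\sum_j g^{-j}<\infty$, there is a constant $L$, independent of $\tau$, $h$ and $n$, for which the following event $\Ec$ has probability at least $1/2$: for all integers $j\ge0$ and all $t\in[j,j+1]$,
\begin{equation}\label{eq:noise}
|M(t)-M(j)|\le Lg^{j/2}|Z(j)|^{1/2}\quad\text{and}\quad|M'(t)-M'(j)|\le Lg^{j/2}|Z'(j)|^{1/2}.
\end{equation}

For large $n$ the event $\Ec\cap\Gc\cap\Gc'$ is therefore non-empty. We fix an outcome in it and derive a contradiction. Write $Y=Z'-Z$, and call an integer $j\ge0$ \emph{good} if $\xi(j)$ and $\xi'(j)$ are compatible, both have $Q\ge\mu-\gamma$, and $|Y(j)|\le\delta|Z(j)|$. Note that $0$ is good when $n$ is large.

\begin{claim}\label{claim:step}
Suppose that $j$ is good, that $|Z(j)|$ exceeds a sufficiently large constant, and that on $[j,j+1]$ the increments of $M$ and of $F+M'$ from time $j$ have norm at most $\beta|Z(j)|/2$. Then both trajectories are $\beta$-regular on $[j,j+1]$. Throughout this interval they are compatible, and their normalisations are within $\eta$ of $\Gamma_\mu$. If also $Y(j+1)\in\Kc$, then $j+1$ is good.
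\end{claim}

\begin{proof}[Proof of claim]
Regularity holds because $|Z'(j)|\ge|Z(j)|/2$. By Lemma~\ref{lma:trap}, both normalised trajectories stay within $\eta$ of $\Gamma_\mu$ and end with $Q\ge\mu-\gamma$. As long as the two are compatible we have $|\Phi'-\Phi|\le b|Y|$, so Gr\"onwall's inequality and~\eqref{eq:size} give
\[
|Y(t)|\le2\delta e^{b\|A\|}|Z(j)|\le\frac{\eta_0}{2(1+b)}|Z(t)|.
\]
Hence $|\xi'-\xi|\le\eta_0|Z|/2$. The jumps are bounded and $|Z|$ is large, so $|\xi'-\xi|\le\eta_0|Z|$ after the next jump, and the states are still compatible by Lemma~\ref{lma:compat}. Thus compatibility persists up to time $j+1$, when $|Y|\le|Z|/2$. The last statement now follows from Lemma~\ref{lma:unordered}.
\end{proof}

The extra nucleations at $v$ displace $Z'$ by approximately
\[
f=\theta\tau\,\Phi_v(0)\,Ae_v\in\Kc,\qquad\text{where}\quad|f|\ge\frac{a\tau h}{N}\sqrt n.
\]
Put $\rho_1=\kappa|f|/|Z(1)|$ and $\rho_j=g^{j-1}\rho_1$.

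\begin{claim}\label{claim:induct}
If $\tau$ is small enough, and then $h$ and $n$ are large enough, the following holds for every $j\ge1$. The integer $j$ is good, $\dist(\hat\xi(j),\Gamma_\mu)\le\eta$, $|Y(j)|\ge|f|$, and both $Y(j)$ and $Y(j)+\rho_jZ(j)$ belong to $\Kc$.
\end{claim}

\begin{proof}[Proof of claim]
On $[0,1]$, each of $M$, $M'$ and $F$ is $O(\sqrt n)$, so Claim~\ref{claim:step} applies with $j=0$. By~\eqref{eq:size} we have $|Z'(t)-Z(0)|\le C\tau n+O(\sqrt n)$ for $t\le\tau$. If $\tau$ is small and $n$ is large, it follows that $\tau'=\tau$, that the urn at $v$ is not emptied before time $\tau$, and that $|\Phi'_v(t)-\Phi_v(0)|\le C\tau|\Phi_v(0)|$ for $t\le\tau$. Consequently $|F(t)-f|\le C|f|$ for $t\le\tau$, and $|F(t)-f|\le C\tau|f|$ for $t\ge\tau$. By~\eqref{eq:compat},
\[
Y(t)=f+\int_0^tAD(u)Y(u)\,du+r(t)
\]
on $[0,1]$, with $D(u)\in\Dc$ and $r=F-f+M'-M$. We have
\[
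|r(1)|+\int_0^1|r(u)|\,du\le C\tau|f|+4L\sqrt n\le\kappa|f|,
\]
on choosing first $\tau$ small and then $h$ large. By Lemma~\ref{lma:cone}, $|Y(1)|\ge|f|$ and the ball of radius $\kappa|f|=\rho_1|Z(1)|$ about $Y(1)$ lies in $\Kc$. Together with Claim~\ref{claim:step}, this proves the case $j=1$. We also note that, by~\eqref{eq:size},
\begin{equation}\label{eq:start}
\rho_1|f|\ge\frac{\kappa}{C_0}\Big(\frac{a\tau h}{N}\Big)^2.
\end{equation}

Assume now that the statement holds for some $j\ge1$, and put $W(t)=Y(t)+\rho_jZ(t)$. Since $W(j)$ and $-Y(j)$ lie in $\Kc$, the distance from $\rho_jZ(j)$ to $\Kc$ is at most $|Y(j)|$ and at most $|W(j)|$. Lemma~\ref{lma:compat} gives
\begin{equation}\label{eq:lower}
\min\big\{|Y(j)|,|W(j)|\big\}\ge\eta_0\rho_j|Z(j)|.
\end{equation}
In particular $\rho_j\le\delta/\eta_0<1$ and $|Y(j)|\le(1+1/\eta_0)|W(j)|$.

On $[j,j+1]$ the function $F$ is constant, and by~\eqref{eq:noise} the increments of $M$ and $M'$ have norm at most $\nu=2Lg^{j/2}|Z(j)|^{1/2}$. Using~\eqref{eq:lower} and $|Y(j)|\ge|f|$, we obtain
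\[
\nu^2\le\frac{4L^2g}{\eta_0\rho_1}\,|Y(j)|\le\frac{4L^2g}{\eta_0\,\rho_1|f|}\,|Y(j)|^2.
\]
By~\eqref{eq:start}, we can therefore make $\nu/|Y(j)|$ as small as we wish, uniformly in $j$, by taking $h$ large. We take $h$ so large that
\[
\nu\le\beta|Z(j)|/2\qquad\text{and}\qquad4\nu\le\kappa\min\big\{|Y(j)|,|W(j)|\big\}.
\]
As $|Z(j)|\ge|Y(j)|\ge|f|$ is large, Claim~\ref{claim:step} applies, and the two processes are compatible on $[j,j+1]$.

By~\eqref{eq:compat}, each of $Y=Z'-Z$ and $W=Z'-(1-\rho_j)Z$ satisfies on this interval an equation as in Lemma~\ref{lma:cone}, with an error of norm at most $2\nu$. Applied to $Y$, that lemma gives $Y(j+1)\in\Kc$ and $|Y(j+1)|\ge|f|$, so $j+1$ is good. Applied to $W$, it shows that $\Kc$ contains the ball about $W(j+1)$ of radius
\[
\kappa|W(j)|\ge\frac{\kappa\eta_0}{C_0}\,\rho_j|Z(j+1)|=(\rho_{j+1}-\rho_j)|Z(j+1)|,
\]
where we used~\eqref{eq:lower} and~\eqref{eq:size}. Hence $Y(j+1)+\rho_{j+1}Z(j+1)\in\Kc$, which completes the induction.
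\end{proof}

We have seen from~\eqref{eq:lower} that Claim~\ref{claim:induct} forces $\rho_j<1$ for every $j$. But $\rho_j=g^{j-1}\rho_1\to\infty$. This contradiction shows that $q$ vanishes identically, and proves the theorem.
\end{proof}

\section{Deducing Theorem~\ref{thm:growth}}\label{sec:deduce}

In the plane we use the known encoding of the growth model by urns. It is established in~\cite[Section~4]{AGJM} for two colours, and for any number of colours in~\cite{AF} (see Section~1.3 and the proof of Theorem~4 there). It describes the effect of a single nucleation, so it does not depend on the rates.

Consider a finite stable configuration in $\Z^2$ whose coloured set is connected, and regard each site as a unit square. The outer boundary of the coloured set consists of some number $k$ of maximal monochromatic arcs. If $k\ge2$, cut it at every corner and every change of colour, and insert a piece of length zero at each change of colour that is not at a corner. We call the pieces \emph{sides}, and represent a side of length $\ell$ and colour $i$ by an urn with $\ell$ balls of colour $i$.

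\begin{lma}[\cite{AGJM,AF}]\label{lma:encode}
No nucleation increases $k$. If $k\ge2$, there are $2k+4$ sides, arranged in a cycle. If a site just outside a side nucleates with the colour of that side, and $k$ does not decrease, then the urns change exactly as they do when a ball in the urn of that side nucleates.
\end{lma}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
For $d\ge3$ and $s=2$, the theorem is Proposition~\ref{prop:teams} with one colour in each team.

Let $d=2$. The bounding box of the coloured set grows by one row or column at a time, at a rate at most a constant times its perimeter, so $T=\infty$ almost surely. Every site is therefore coloured eventually. Once the bounding box of the initial configuration has been filled, the coloured set is connected, and it stays connected.

Suppose that at some later nucleation the outer boundary has $k\ge2$ arcs. Nucleations in bounded holes do not affect the outer boundary, and a side of length $\ell$ and colour $i$ advances at rate $\lambda_i\ell$. By Lemma~\ref{lma:encode}, until $k$ decreases the sides evolve as the $s$-type urn process on a cycle of length $2k+4$, with the same rates. If $k$ never decreased, at least two colours would survive in this urn process, which has probability zero by Theorem~\ref{thm:urns}. So the outer boundary almost surely becomes monochromatic. From then on, every other colour is confined to a finite region.
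\end{proof}

\section{Remaining problems}

Theorems~\ref{thm:growth} and~\ref{thm:odd} leave one case of the two-neighbour model open, even for equal rates.

\begin{prob}
Let $d\ge3$ and $s\ge3$. Does the contact graph almost surely contain no odd cycle?
\end{prob}

A positive answer would give a single survivor for all $d$, $s$ and rates. Lemma~\ref{lma:compare} does not extend to three colours that all obstruct one another, because hindering one rival may help another. In the plane, odd cycles are handled by the twisted case of Lemma~\ref{lma:cone}, which depends on the cyclic order of the sides.

The other half of~\cite[Conjecture~1.7]{AGJM} predicts that coexistence is possible if instant infection requires three or more neighbours. We have not addressed this.

\end{document}
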